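\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\LL}{{\mathcal L}}
\newcommand{\Lflat}{{\mathcal L}^{\rm flat}}
\newcommand{\Airy}{{\mathcal A}_2}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\title{A short proof of GOE Tracy-Widom universality for TASEP with arbitrary particle density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Ferrari and Occelli proved that line-to-point last passage percolation, for a line of any slope with diffusive perturbations, converges to a variational problem for the Airy$_2$ process. In particular, flat TASEP has GOE Tracy-Widom fluctuations at every density. We give a short proof of their theorem. It needs two facts about the point-to-point problem: convergence of finite-dimensional distributions and a first moment bound. One elementary maximal inequality replaces tightness, slow decorrelation and the comparison with the stationary model.
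\end{abstract}

\section{Introduction}
In the totally asymmetric simple exclusion process (TASEP) each site of $\Z$ holds at most one particle. Each particle attempts at rate $1$ a step to the right, which is carried out if the target site is vacant. Let $J(t)$ be the number of steps from $0$ to $1$ up to time $t$. If the particles start from the flat configuration $\{-\lfloor k/\rho\rfloor,k\in\Z\}$ of density $\rho\in(0,1)$, then, with $\chi=\rho(1-\rho)$,
\begin{equation}\label{eqCurrent}
\lim_{t\to\infty}\Pb\big(J(t)\geq \chi t-s\chi^{2/3}t^{1/3}\big)=F_{\rm GOE}(2^{2/3}s),
\end{equation}
where $F_{\rm GOE}$ is the GOE Tracy-Widom distribution function. Results of this type were first obtained from exact formulas, for $\rho=1/2$ in~\cite{Sas05,FS05,BFPS07} and for $\rho=1/d$ in~\cite{BFP07}. The general case is due to Ferrari and Occelli~\cite{FO18}. They deduced it from a limit theorem for last passage percolation (LPP) from a possibly random line to a point, which is Theorem~\ref{ThmMain} below. The purpose of this paper is to give a simpler proof of that theorem.

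The proof in~\cite{FO18} follows a scheme of Corwin, Liu and Wang~\cite{CLW16}, see also~\cite{CFS18}. One proves that the point-to-point process along a horizontal line is tight, transports it to the initial line by a functional slow-decorrelation theorem, and shows that the maximizer is localized. In~\cite{FO18} tightness and localization come from the comparison with stationary LPP of Cator and Pimentel~\cite{CP15}. This calls for exit point bounds, which are derived there from estimates on Fredholm determinants.

Two general theories also apply to such problems. Matetski, Quastel and Remenik~\cite{MQR21} solved TASEP with arbitrary initial condition and carried out the asymptotic analysis at density $1/2$. Dauvergne and Vir\'ag~\cite{DV21} proved that exponential LPP converges in every direction to the directed landscape, uniformly on compact sets, and deduced limit theorems for TASEP. Their proof uses convergence to the whole Airy line ensemble and the RSK isometry. Both theories give much more than Theorem~\ref{ThmMain}, with much more work.

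Our starting point is that the theorem concerns only the \emph{maximum} of the passage times, so that the process itself need not be controlled. Let $N$ be the size of the system. We put one finite grid of points at distance of order $\e N$ behind the initial line, and another one at the same distance in front of it. If some point of the line has a large passage time to the end-point, we join it to the grid behind by a short path. Only one such path is needed, and its weight is independent of the choice of the point, so there is no union bound. The same argument leads from the grid in front to the line. The law of the maximum over the line is thus squeezed between the laws of two maxima over a fixed number of points, and for these the convergence of finite-dimensional distributions is enough. Localization follows from the same argument with a step of order $N$.

The inequality behind this, Lemma~\ref{LemMax}, is an LPP form of Ottaviani's inequality, and we claim no novelty for it. Ledoux~\cite{Led18} used such an inequality along the diagonal. Stepping back from a segment to a point is a standard way to get tail bounds, see~\cite{BSS14,BGHH22,GH23}, and our localization lemma follows that pattern. The closest earlier work is Section~10.2 of~\cite{DV21}, where a set-to-point maximal inequality serves to upgrade multi-time convergence to the directed landscape to hypograph convergence. Superadditivity along a short piece of characteristic is also the mechanism of slow decorrelation~\cite{CFP12}, and auxiliary lines on both sides of the initial line appear in its functional version~\cite{CLW16,CFS18,FO18}. What we add is the observation that the maximal inequality, applied to the whole window at once, yields the variational formula directly from the finite-dimensional distributions along one line at a time. The tightness and exit point theorems of~\cite{FO18} are neither used nor reproved.

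\bigskip
\emph{Outline}. Section~\ref{SectMain} introduces the models and states the results. The maximal inequality is proved in Section~\ref{SectComparison} and the main theorem in Section~\ref{SectProof}. The two appendices state the known results on point-to-point LPP and on the Airy$_2$ process that we use.

\section{Main results}\label{SectMain}

\subsection{LPP and TASEP}
Let $\omega_z$, $z\in\Z^2$, be i.i.d.\ ${\rm Exp}(1)$ weights, and let $\leq$ be the coordinatewise order on $\R^2$. For lattice points $x\leq y$, the last passage time $L_{x\to y}$ is the largest total weight of an up-right path from $x$ to $y$, \emph{the weight of $x$ being omitted}. For real points $x\leq y$ we set $L_{x\to y}=L_{\lceil x\rceil\to\lceil y\rceil}$, rounding each coordinate up. If $x\not\leq y$, then $L_{x\to y}=-\infty$. Concatenation of paths gives
\begin{equation}\label{eqSuper}
L_{x\to z}\geq L_{x\to y}+L_{y\to z}\quad\textrm{for }x\leq y\leq z.
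\end{equation}

Let $x_k(t)$, $k\in\Z$, be the positions of the TASEP particles, labelled from right to left. The initial condition defines the down-right set
\begin{equation}\label{eqLine}
\LL=\{(k+x_k(0),k),\,k\in\Z\},\quad\textrm{and we put}\quad L_{\LL\to E}=\max_{x\in\LL}L_{x\to E}.
\end{equation}
For $x_k(0)=-\lfloor k/\rho\rfloor$ we write $\Lflat$. The set $\LL$ may be random, in which case it is independent of the weights. It may also depend on the large parameter $N$ below.

In the usual correspondence, the time at which particle $n$ reaches site $m-n$ is $L_{\LL\to(m,n)}$ computed with the weights on $\LL$ set to zero. This time lies between $L_{\LL+(1,0)\to(m,n)}$ and $L_{\LL\to(m,n)}$. Hence
\begin{equation}\label{eqLink}
\Pb(L_{\LL\to(m,n)}\leq t)\leq\Pb(x_n(t)\geq m-n)\leq\Pb(L_{\LL\to(m-1,n)}\leq t).
\end{equation}

\subsection{Universality for LPP}
Fix $\rho\in(0,1)$ and let $N\to\infty$ be a real parameter. Set
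\begin{equation}
\chi=\rho(1-\rho),\quad \theta=\chi^{-2/3}N^{1/3},\quad \mathbf e=((1-\rho)^2,\rho^2),\quad \mathbf f=(-(1-\rho),\rho).
\end{equation}
Here $\theta$ is the scale of the fluctuations, $\mathbf e$ is the characteristic direction, and $\mathbf f$ is the direction of $\Lflat$. We parametrize the plane by the linear map $P$, and center passage times by the linear form $\ell$, where
\begin{equation}\label{eqP}
P(\tau,v)=\chi\theta^3\tau\,\mathbf e+2\chi\theta^2v\,\mathbf f,\qquad \ell(x)=\frac{x_1}{1-\rho}+\frac{x_2}{\rho}.
\end{equation}
Note that $\ell(\mathbf e)=1$ and $\ell(\mathbf f)=0$. The end-point considered in~\cite{FO18} is
\begin{equation}
E_N(w)=P(1,w)=\Big(\tfrac{1-\rho}{\rho}N-2w(1-\rho)\chi^{-1/3}N^{2/3},\ \tfrac{\rho}{1-\rho}N+2w\rho\chi^{-1/3}N^{2/3}\Big).
\end{equation}
More generally, we fix $w\in\R$ and let $E$ be any non-random lattice point of the form
\begin{equation}\label{eqE}
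E=P(\tau_N,w_N),\qquad \tau_N\to1,\quad w_N\to w.
\end{equation}

Join consecutive points of $\LL$ by segments. The resulting down-right curve meets the line through $P(0,v)$ with direction $\mathbf e$ in exactly one point,\footnote{In~\cite{FO18}, $A(v)$ is described as the point of $\LL$ closest to this line and is then written in the form (\ref{eqA}). The interpolation makes that identity exact.}
\begin{equation}\label{eqA}
A(v)=P(0,v)+\lambda(v)\,\mathbf e=P\Big(\frac{r_N(v)}{\chi\theta^2},v\Big),\qquad r_N(v):=\frac{\lambda(v)}{\theta}.
\end{equation}
The hypotheses of~\cite{FO18} are the following.

\smallskip\noindent
\textbf{Assumption A:} The process $r_N$ converges weakly, for the uniform topology on bounded intervals, to $\cR=\sqrt2\sigma{\mathcal B}$. Here $\sigma\geq0$ and $\mathcal B$ is a two-sided Brownian motion.

\smallskip\noindent
\textbf{Assumption B:} For each $\delta>0$ there is a function $Q$ with $\lim_{M\to\infty}Q(M)=0$ such that, for every $M>0$ and all $N$ large enough,
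\begin{equation}\label{eqB}
\Pb\big(r_N(v)\geq-\delta v^2\textrm{ for all }|v|\geq M\textrm{ with }A(v)\leq E\big)\geq1-Q(M).
\end{equation}

Since $\delta$ is arbitrary, the inequality in (\ref{eqB}) can equally be written $\lambda(v)\geq-\delta v^2N^{1/3}$. If $\ell$ is bounded on $\LL$, uniformly in $N$, then so is $\lambda(v)=\ell(A(v))$, and both assumptions hold with $\sigma=0$. This is the case for $\Lflat$.

\begin{thm}[Theorem~2.1 of~\cite{FO18}]\label{ThmMain}
Let $\Airy$ be an Airy$_2$ process independent of $\cR$. Under Assumptions A and B, for every $s\in\R$,
\begin{equation}\label{eqMain}
\lim_{N\to\infty}\Pb\big(L_{\LL\to E}\leq\ell(E)+s\theta\big)=\Pb\Big(\max_{v\in\R}\{\Airy(v)-(v-w)^2+\cR(v)\}\leq s\Big).
\end{equation}
The right-hand side is continuous in $s$. For $\sigma=0$, in particular for $\LL=\Lflat$, it equals $F_{\rm GOE}(2^{2/3}s)$.
\end{thm}

By continuity, $s$ can be replaced by $s+o(1)$ on the left-hand side. If $E$ is $E_N(w)$ rounded in any way, then $\ell(E)=N/\chi+\Or(1)$. Thus (\ref{eqMain}) gives the limit of $\Pb(L_{\LL\to E_N(w)}\leq N/\chi+sN^{1/3}/\chi^{2/3})$, which is the form stated in~\cite{FO18}.

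\subsection{Universality for TASEP}
Label the particles so that $x_1(0)<0\leq x_0(0)$. The height function is defined by $h(0,t)=2J(t)$ and $h(j,t)-h(j-1,t)=1-2\eta_j(t)$, where $\eta_j(t)\in\{0,1\}$ is the occupation of site $j$.

\begin{cor}\label{CorTASEP}
Suppose that Assumption A holds, and that Assumption B holds without the restriction $A(v)\leq E$. Let
\begin{equation}
j=(1-2\rho)t+2w\chi^{1/3}t^{2/3},\quad H=(1-2\chi)t+2w(1-2\rho)\chi^{1/3}t^{2/3}-2s\chi^{2/3}t^{1/3}.
\end{equation}
Then $\Pb(h(\lfloor j\rfloor,t)\geq H)$ converges to the right-hand side of (\ref{eqMain}) as $t\to\infty$. For the flat initial condition, (\ref{eqCurrent}) holds.
\end{cor}
\begin{proof}
Take $N=\chi t$, so that $t=\chi\theta^3$. For $i\in\Z$ we have $h(i,t)-i-2\max\{k:x_k(t)>i\}\in\{0,2\}$. So by (\ref{eqLink}) the probability in question lies between two probabilities $\Pb(L_{\LL\to E}\leq t)$, each with
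\begin{equation}
E=\tfrac12(H+j,H-j)+\Or(1)=P(1,-w)-s\chi\theta(1,1)+\Or(1).
\end{equation}
Since $\ell(E)=t-s\theta+\Or(1)$, Theorem~\ref{ThmMain} gives the claim with $-w$ in place of $w$. The sign is irrelevant, as the laws of $\Airy$ and $\cR$ are invariant under $v\mapsto-v$.

For $J(t)=h(0,t)/2$ we get in the same way $E=(\chi t-s\chi\theta)(1,1)+\Or(1)$, and again $\ell(E)=t-s\theta+\Or(1)$. Translate both $E$ and $\Lflat$ by the lattice vector $d=\lceil\ell(E)\mathbf e\rceil-E$, for which $\ell(d)=\Or(1)$. Then $E+d$ satisfies (\ref{eqE}) with $w=0$, and $\ell$ is bounded on $\Lflat+d$. Theorem~\ref{ThmMain} with $\sigma=0$ gives (\ref{eqCurrent}).
\end{proof}

\section{Comparison with point-to-point LPP}\label{SectComparison}
We work with the rescaled passage times
\begin{equation}
W(x,y)=\frac{L_{x\to y}-\ell(y-x)}{\theta}.
\end{equation}
As $\ell$ is linear, $W$ inherits the superadditivity (\ref{eqSuper}).

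\subsection{The maximal inequality}
The next lemma allows us to move all starting points backwards at a cost which does not depend on their number. In our applications many of the $y_i$ coincide.

\begin{lem}\label{LemMax}
Let $y_i\leq x_i\leq E$ and $g_i\in\R$, $1\leq i\leq k$, be non-random. Suppose that $\Pb(W(y_i,x_i)<-\eta)\leq p$ for each $i$. Then for all $s\in\R$,
\begin{equation}\label{eqMax}
(1-p)\,\Pb\Big(\max_i\{W(x_i,E)-g_i\}>s\Big)\leq\Pb\Big(\max_i\{W(y_i,E)-g_i\}>s-\eta\Big).
\end{equation}
\end{lem}
\begin{proof}
Let $d_i$ be the sum of the two coordinates of $\lceil x_i\rceil$, and relabel so that $d_1\geq\dots\geq d_k$. Let $F_i$ be the event that $i$ is the first index with $W(x_i,E)-g_i>s$, and let $G_i=\{W(y_i,x_i)\geq-\eta\}$. Since the weight of the starting point is omitted, $F_i$ depends only on the $\omega_z$ with $z_1+z_2>d_i$. The event $G_i$ depends only on those with $z_1+z_2\leq d_i$, so it is independent of $F_i$. On $F_i\cap G_i$, superadditivity gives $W(y_i,E)-g_i>s-\eta$. The $F_i$ are disjoint, so the right-hand side of (\ref{eqMax}) is at least $\sum_i\Pb(F_i)\Pb(G_i)\geq(1-p)\sum_i\Pb(F_i)$, which is the left-hand side.
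\end{proof}

\subsection{Point-to-point estimates in rescaled coordinates}
We now rewrite Propositions~\ref{PropMoment} and~\ref{PropFdd} in terms of $W$. In Cartesian coordinates,
\begin{equation}\label{eqab}
P(\tau,v)=\chi\theta^3\big((1-\rho)^2a,\rho^2b\big),\quad\textrm{with}\quad a=\tau-\frac{2v}{(1-\rho)\theta},\quad b=\tau+\frac{2v}{\rho\theta}.
\end{equation}
We call $a$ and $b$ the \emph{sides} of the vector $P(\tau,v)$. Conversely, $\tau=(1-\rho)a+\rho b$ and $v=\chi\theta(b-a)/2$. In particular,
\begin{equation}\label{eqCone}
P(\tau,v)\geq0\quad\textrm{implies}\quad a,b\in[0,\tau/\chi]\ \textrm{ and }\ |v|\leq\theta\tau/2.
\end{equation}

\begin{lem}\label{LemOnePoint}
For each $K\geq1$ there is a constant $C=C(K,\rho)$ such that the following holds for large $N$. If $y-x=P(\tau,v)$ has sides $a,b\geq1/\theta$ with $1/K\leq a/b\leq K$, then
\begin{equation}
\E\bigg|W(x,y)+\frac{4v^2}{(\sqrt a+\sqrt b)^2}\bigg|\leq C\tau^{1/3}.
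\end{equation}
\end{lem}
\begin{proof}
Let $z=y-x$ and $\mu(z)=(\sqrt{z_1}+\sqrt{z_2})^2$. By (\ref{eqab}),
\begin{equation}
\begin{aligned}
\ell(z)-\mu(z)&=\chi\theta^3\Big[(1-\rho)a+\rho b-\big((1-\rho)\sqrt a+\rho\sqrt b\big)^2\Big]\\
&=\chi^2\theta^3(\sqrt b-\sqrt a)^2=\frac{4\theta v^2}{(\sqrt a+\sqrt b)^2}.
\end{aligned}
\end{equation}
So the expectation equals $\E|L_{x\to y}-\mu(z)|/\theta$. Apply Proposition~\ref{PropMoment} and use $z_1+z_2\leq\ell(z)=\chi\theta^3\tau$.
\end{proof}

\begin{lem}\label{LemGrid}
Fix $\tau<1$. For each $u\in\R$ there are lattice points $y_\tau(u)=P(\tau+o(1),u+o(1))$ such that the finite-dimensional distributions of $u\mapsto W(y_\tau(u),E)$ converge, as $N\to\infty$, to those of
\begin{equation}
{\mathcal H}_\tau(u)=(1-\tau)^{1/3}\Airy\Big(w+\frac{u-w}{(1-\tau)^{2/3}}\Big)-\frac{(u-w)^2}{1-\tau}.
\end{equation}
\end{lem}
\begin{proof}
In Proposition~\ref{PropFdd} take $T=(1-\tau)\chi\theta^3$ and $\xi=(u-w)/(1-\tau)^{2/3}$. Then $(T/\chi)^{1/3}=(1-\tau)^{1/3}\theta$. Up to $\Or(\theta^{-3})$, the sides of $z_T(\xi)$ are $a=1-\tau+2(u-w)/(\chi\theta)$ and $b=1-\tau$, so that $z_T(\xi)=P(1-\tau+o(1),w-u+o(1))$. Set $y_\tau(u)=E-z_T(\xi)$. The reflection $z\mapsto E-z$ preserves the law of the weights. It turns $L_{y_\tau(u)\to E}$ into $L_{0\to z_T(\xi)}$, up to the weights of the two end-points, which are negligible on the scale $\theta$. The shift by $w$ in the argument of $\Airy$ is allowed by stationarity.
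\end{proof}

\section{Proof of Theorem~\ref{ThmMain}}\label{SectProof}
Let $X_N=(L_{\LL\to E}-\ell(E))/\theta$. Since $\ell(A(v))=\theta r_N(v)$, the same problem restricted to $|v|\leq M$ is
\begin{equation}\label{eqXM}
X_N^M=\max_{|v|\leq M}\frac{L_{A(v)\to E}-\ell(E)}{\theta}=\max_{|v|\leq M}\{W(A(v),E)-r_N(v)\}.
\end{equation}
We derive the theorem from two applications of Lemma~\ref{LemMax}, which are proved afterwards. Proposition~\ref{PropWindow} gives the limit of $X_N^M$, and Lemma~\ref{LemFar} disposes of the starting points with $|v|\geq M$.

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Put $\Phi(v)=\Airy(v)-(v-w)^2+\cR(v)$, $Y^M=\max_{|v|\leq M}\Phi(v)$ and $Y=\sup_{v\in\R}\Phi(v)$.

\smallskip\emph{Reduction to $|v|\leq M$.} For every $v$, the point of $\LL$ in the row of $\lceil A(v)\rceil$ lies weakly to the left of $\lceil A(v)\rceil$. Hence $L_{A(v)\to E}\leq L_{\LL\to E}$, and $X_N^M\leq X_N$.

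For the converse, take $\delta\leq\chi/4$ from Lemma~\ref{LemFar}, fix $M\geq M_0$, and let $N$ be large. Suppose that $A(0)\leq E$, that the event in (\ref{eqB}) occurs, and that the event in (\ref{eqFar}) does not. Since $r_N(0)$ is tight, this has probability at least $1-Q(M)-C/M-o(1)$.

The set $I=\{v:A(v)\leq E\}$ contains $0$. It is an interval, because both coordinates of $A(v)$ are monotone in $v$. If $v\in I$ and $M\leq|v|\leq2\theta$, then by (\ref{eqA}) and (\ref{eqB}),
\begin{equation}\label{eqDepth}
A(v)=P(\tau,v)\quad\textrm{with}\quad\tau\geq-4\delta/\chi\geq-1.
\end{equation}
For such $v$, (\ref{eqCone}) applied to $E-A(v)$ gives $|v|\leq|w_N|+\theta(\tau_N+1)/2<2\theta$. Thus $\pm2\theta\notin I$, so $I\subset(-2\theta,2\theta)$, and (\ref{eqDepth}) holds for all $v\in I$ with $|v|\geq M$.

Every point of $\LL$ is a lattice point of the form $A(v)$. Those with $v\in I$ and $|v|\geq M$ are therefore among the points in (\ref{eqFar}), and they satisfy $W(A(v),E)-r_N(v)\leq-2\delta v^2+\delta v^2\leq-\delta M^2$. Consequently $X_N\leq\max\{X_N^M,-\delta M^2\}$. As soon as $-\delta M^2\leq s$, we have shown that
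\begin{equation}
\Pb(X_N^M\leq s)-Q(M)-C/M-o(1)\leq\Pb(X_N\leq s)\leq\Pb(X_N^M\leq s).
\end{equation}
By Proposition~\ref{PropWindow}, $X_N^M$ converges in law to $Y^M$, and $Y^M$ increases to $Y$. Letting $N\to\infty$ and then $M\to\infty$, we get
\begin{equation}
\Pb(Y<s)\leq\liminf_{N\to\infty}\Pb(X_N\leq s)\leq\limsup_{N\to\infty}\Pb(X_N\leq s)\leq\Pb(Y\leq s).
\end{equation}

\smallskip\emph{The limit law.} It remains to show that the supremum $Y$ is attained and has no atoms. By (\ref{eqGOE}) and stationarity, $\Airy(v)-(v-w\pm1)^2$ is a.s.\ bounded above for both signs. Hence $\Airy(v)-(v-w)^2+2|v-w|$ is a.s.\ bounded above. Since $\cR(v)=o(|v|)$, the continuous function $\Phi$ tends to $-\infty$ at $\pm\infty$ and attains its supremum.

If $\sigma=0$, then (\ref{eqGOE}) and stationarity give $\Pb(Y\leq s)=F_{\rm GOE}(2^{2/3}s)$, which is continuous. Let $\sigma>0$. Almost surely $Y$ equals one of the countably many variables
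\begin{equation}
\Phi(0),\qquad\sup_{v\geq1/k}\Phi(v),\qquad\sup_{v\leq-1/k}\Phi(v),\qquad k=1,2,\ldots
\end{equation}
The first one is $\Airy(0)-w^2$, which has no atoms. Each of the others is the sum of the non-degenerate Gaussian variable $\cR(\pm1/k)$ and a variable independent of it, so it has no atoms either. Hence $\Pb(Y=s)=0$.
\end{proof}

\begin{prop}\label{PropWindow}
Under Assumption A, for every $M>0$, $X_N^M$ converges in law to $\max_{|v|\leq M}\{\Airy(v)-(v-w)^2+\cR(v)\}$.
\end{prop}
\begin{proof}
The variable $X_N^M$ is a function of the weights and of the restriction of $r_N$ to $[-M,M]$, which are independent. Moreover $-\cR$ has the law of $\cR$. By Skorokhod's representation and dominated convergence, it is enough to prove the following: if the $r_N$ are non-random and converge uniformly on $[-M,M]$ to a continuous function $r$, then $X_N^M$ converges in law to
\begin{equation}
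Z=\max_{|v|\leq M}\{{\mathcal H}_0(v)-r(v)\},\qquad{\mathcal H}_0(v)=\Airy(v)-(v-w)^2.
\end{equation}

Fix $\e\in(0,1)$ and a finite set $V\subset[-M,M]$ such that each point of $[-M,M]$ is within distance $\e$ of $V$. The two grids are $\{y_{\e}(u),u\in V\}$ and $\{y_{-\e}(u),u\in V\}$. By Lemma~\ref{LemGrid}, as $N\to\infty$,
\begin{equation}\label{eqZ}
Z_N^\pm:=\max_{u\in V}\{W(y_{\pm\e}(u),E)-r(u)\}\ \Rightarrow\ Z^\pm(\e):=\max_{u\in V}\{{\mathcal H}_{\pm\e}(u)-r(u)\}.
\end{equation}
Since $\Airy$ and $r$ are continuous, $Z^\pm(\e)\to Z$ a.s.\ as $\e\to0$.

Let $u\in V$ and $v\in[-M,M]$ with $|u-v|\leq\e$. Uniformly in such pairs,
\begin{equation}
\begin{aligned}
A(v)-y_{-\e}(u)&=P(\e+o(1),v-u+o(1)),\\
y_{\e}(u)-A(v)&=P(\e+o(1),u-v+o(1)),
\end{aligned}
\end{equation}
and both vectors have sides $\e+o(1)$. Thus for large $N$ we have $y_{-\e}(u)\leq A(v)\leq y_\e(u)\leq E$. By Lemma~\ref{LemOnePoint} with $K=2$, both $\E|W(y_{-\e}(u),A(v))|$ and $\E|W(A(v),y_\e(u))|$ are at most $C\e^{1/3}+\e+o(1)\leq C_0\e^{1/3}$, where $C_0$ depends only on $\rho$. With $\eta=\e^{1/6}$, Markov's inequality gives
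\begin{equation}
\Pb\big(W(y_{-\e}(u),A(v))<-\eta\big)\leq C_0\eta,\qquad\Pb\big(W(A(v),y_\e(u))<-\eta\big)\leq C_0\eta.
\end{equation}
So Lemma~\ref{LemMax} applies to these pairs with $p=C_0\eta$. Take $N$ so large that also $|r_N-r|\leq\eta$ on $[-M,M]$, and set
\begin{equation}
\kappa=2\eta+\max\{|r(u)-r(v)|:u,v\in[-M,M],\,|u-v|\leq\e\}.
\end{equation}

\smallskip\emph{Lower bound.} We move each point $y_\e(u)$, $u\in V$, back to $A(u)$, with $g=r(u)$. Lemma~\ref{LemMax} gives
\begin{equation}\label{eqLower}
\Pb(Z_N^+>s+\kappa)-C_0\eta\leq\Pb\Big(\max_{u\in V}\{W(A(u),E)-r(u)\}>s+\eta\Big)\leq\Pb(X_N^M>s).
\end{equation}

\smallskip\emph{Upper bound.} The point $\lceil A(v)\rceil$ takes finitely many values for $|v|\leq M$. So (\ref{eqXM}) is a maximum over finitely many non-random parameters $v_i$. Choose $u_i\in V$ with $|u_i-v_i|\leq\e$, and move $A(v_i)$ back to $y_{-\e}(u_i)$, with $g_i=r_N(v_i)$. Lemma~\ref{LemMax} gives
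\begin{equation}\label{eqUpper}
\begin{aligned}
\Pb(X_N^M>s)-C_0\eta&\leq\Pb\Big(\max_i\{W(y_{-\e}(u_i),E)-r_N(v_i)\}>s-\eta\Big)\\
&\leq\Pb(Z_N^->s-\kappa).
\end{aligned}
\end{equation}

By (\ref{eqZ}), (\ref{eqLower}) and (\ref{eqUpper}), all limit points of $\Pb(X_N^M>s)$ lie between $\Pb(Z^+(\e)-\kappa>s)-C_0\eta$ and $\Pb(Z^-(\e)+\kappa\geq s)+C_0\eta$. As $\e\to0$ we have $\eta,\kappa\to0$ and $Z^\pm(\e)\to Z$. So the limit points lie between $\Pb(Z>s)$ and $\Pb(Z\geq s)$, as required.
\end{proof}

The last lemma does not involve the initial condition.

\begin{lem}\label{LemFar}
There are constants $\delta\in(0,\chi/4]$, $C$ and $M_0$ such that, for all large $N$ and all $M\geq M_0$,
\begin{equation}\label{eqFar}
\Pb\left(\begin{array}{c}W(x,E)>-2\delta v^2\textrm{ for some lattice point}\\ x=P(\tau,v)\leq E\textrm{ with }\tau\geq-1\textrm{ and }|v|\geq M\end{array}\right)\leq\frac CM.
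\end{equation}
\end{lem}
\begin{proof}
Set $K=5+3/\chi$ and $\delta=1/(8K)$, and consider the grid $q_j=E-P(4,-j)$, $j\in\Z$. We move each point $x=P(\tau,v)$ occurring in (\ref{eqFar}) back to $q_j$, where $j=j(x)$ is an integer closest to $v-w_N$.

For large $N$ we have $0\leq\tau_N-\tau\leq3$. By (\ref{eqCone}), the sides of $E-x$ lie in $[0,3/\chi]$; in particular there are finitely many $x$. Next, $x-q_j=P(\tau',v')$ with $\tau'\in[1,4]$ and $|v'|\leq1/2$, so its sides lie in $[1/2,5]$ for large $N$. Adding up, the sides of $E-q_j=P(4,-j)$ lie in $[1/2,K]$. Thus Lemma~\ref{LemOnePoint} applies to both $x-q_j$ and $E-q_j$, even if $E-x$ is close to an axis. It gives a constant $C_1=C_1(\rho)$ such that
\begin{equation}\label{eqTwoBounds}
\E|W(q_j,x)|\leq C_1,\qquad\E\big(W(q_j,E)+j^2/K\big)_+\leq C_1.
\end{equation}

By the first bound, Lemma~\ref{LemMax} applies with $\eta=2C_1$ and $p=1/2$. Taking $g=-2\delta v^2$ and $s=0$, we see that the probability in (\ref{eqFar}) is at most
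\begin{equation}\label{eqMoved}
2\,\Pb\Big(W(q_{j(x)},E)>-\frac{v^2}{4K}-2C_1\textrm{ for some }x=P(\tau,v)\textrm{ as in (\ref{eqFar})}\Big).
\end{equation}
We have $|v-j|\leq|w|+1$ and $|v|\geq M$. So if $M_0$ is large enough, then $|j|\geq M/2$ and $v^2/(4K)+2C_1\leq j^2/(2K)$. We sum over the values of $j$ that occur, using Markov's inequality and the second bound in (\ref{eqTwoBounds}):
\begin{equation}
(\ref{eqMoved})\leq2\sum_j\Pb\Big(W(q_j,E)+\frac{j^2}{K}>\frac{j^2}{2K}\Big)\leq\sum_{|j|\geq M/2}\frac{4KC_1}{j^2}\leq\frac CM.
\end{equation}
\end{proof}

\appendix
\section{A bound on point-to-point LPP}
\begin{prop}\label{PropMoment}
Let $\mu(z)=(\sqrt{z_1}+\sqrt{z_2})^2$. For each $K\geq1$ there is a constant $C$ such that, for all $x\in\R^2$ and $z\in[1,\infty)^2$ with $1/K\leq z_1/z_2\leq K$,
\begin{equation}
\E|L_{x\to x+z}-\mu(z)|\leq C(z_1+z_2)^{1/3}.
\end{equation}
\end{prop}
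This is a weak form of the standard one-point tail bounds, and we recall how it follows from them. Let $G$ be the last passage time across an $m\times n$ array, both corners included, and let $\mu=\mu(m,n)$. By Proposition~1.4 of~\cite{Jo00}, $G$ is distributed as the largest eigenvalue of a Laguerre unitary ensemble. For $m/n$ in a compact subset of $(0,\infty)$ and $0<\e\leq1$, Theorem~2 of~\cite{LR10} gives
\begin{equation}
\Pb(G\geq(1+\e)\mu)\leq Ce^{-cn\e^{3/2}},\qquad\Pb(G\leq(1-\e)\mu)\leq Ce^{-cn^2\e^3}.
\end{equation}
For $2\mu\leq y\leq6(m+n)$ we bound $\Pb(G\geq y)$ by the case $\e=1$. For $y\geq6(m+n)$, a union bound over paths gives $\Pb(G\geq y)\leq4^{m+n}e^{-y/2}\leq e^{-y/4}$. Integrating these tails, we get $\E|G-\mu|\leq Cn^{1/3}$. Rounding the end-points and omitting the first weight contribute $\Or(1)$.

\section{Finite-dimensional convergence to the Airy$_2$ process}
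\begin{prop}\label{PropFdd}
Fix $\rho\in(0,1)$ and let $\ell$ be as in (\ref{eqP}). There are lattice points
\begin{equation}
z_T(\xi)=\Big((1-\rho)^2\big(T+2\xi(T/\chi)^{2/3}\big),\ \rho^2T\Big)+\Or(1),\qquad\xi\in\R,
\end{equation}
such that, as $T\to\infty$ and in the sense of finite-dimensional distributions,
\begin{equation}
\frac{L_{0\to z_T(\xi)}-\ell(z_T(\xi))}{(T/\chi)^{1/3}}\to\Airy(\xi)-\xi^2.
\end{equation}
\end{prop}
This is Proposition~2.4(a1) of~\cite{CFP10}, with the parameters there set to $\eta=1$ and $\gamma=\rho/(1-\rho)$; see also~\cite{BP08}. The $\Or(1)$ accounts for the integer parts and the choice of origin in that statement.

The Airy$_2$ process is stationary, invariant in law under $v\mapsto-v$, and has continuous paths. Its one-point law is the GUE Tracy-Widom distribution~\cite{PS02,Jo03}. Both the GUE and the GOE Tracy-Widom distribution functions are continuous. Finally, Johansson's identity~\cite{Jo03} (see~\cite{CQR13} for a direct proof) states that
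\begin{equation}\label{eqGOE}
\Pb\Big(\sup_{v\in\R}\{\Airy(v)-v^2\}\leq s\Big)=F_{\rm GOE}(2^{2/3}s).
\end{equation}

\begin{thebibliography}{99}

\bibitem{BGHH22}
R.~Basu, S.~Ganguly, A.~Hammond, and M.~Hegde, \emph{Interlacing and scaling exponents for the geodesic watermelon in last passage percolation}, Comm. Math. Phys. \textbf{393} (2022); arXiv:2006.11448.

\bibitem{BSS14}
R.~Basu, V.~Sidoravicius, and A.~Sly, \emph{Last passage percolation with a defect line and the solution of the slow bond problem}, arXiv:1408.3464.

\bibitem{BFP07}
A.~Borodin, P.L. Ferrari, and M.~Pr\"ahofer, \emph{Fluctuations in the discrete TASEP with periodic initial configurations and the Airy$_1$ process}, Int. Math. Res. Papers (2007), rpm002.

\bibitem{BFPS07}
A.~Borodin, P.L. Ferrari, M.~Pr\"ahofer, and T.~Sasamoto, \emph{Fluctuation properties of the TASEP with periodic initial configuration}, J. Stat. Phys. \textbf{129} (2007), 1055--1080.

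\bibitem{BP08}
A.~Borodin and S.~P\'ech\'e, \emph{Airy kernel with two sets of parameters in directed percolation and random matrix theory}, J. Stat. Phys. \textbf{132} (2008), 275--290.

\bibitem{CP15}
E.~Cator and L.~Pimentel, \emph{On the local fluctuations of last-passage percolation models}, Stochastic Process. Appl. \textbf{125} (2015), 538--551.

\bibitem{CFS18}
S.~Chhita, P.L. Ferrari, and H.~Spohn, \emph{Limit distributions for KPZ growth models with spatially homogeneous random initial conditions}, Ann. Appl. Probab. \textbf{28} (2018), 1573--1603.

\bibitem{CFP10}
I.~Corwin, P.L. Ferrari, and S.~P\'ech\'e, \emph{Limit processes for TASEP with shocks and rarefaction fans}, J. Stat. Phys. \textbf{140} (2010), 232--267; numbering as in arXiv:1002.3476.

\bibitem{CFP12}
I.~Corwin, P.L. Ferrari, and S.~P\'ech\'e, \emph{Universality of slow decorrelation in KPZ growth}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{48} (2012), 134--150.

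\bibitem{CLW16}
I.~Corwin, Z.~Liu, and D.~Wang, \emph{Fluctuations of TASEP and LPP with general initial data}, Ann. Appl. Probab. \textbf{26} (2016), 2030--2082.

\bibitem{CQR13}
I.~Corwin, J.~Quastel, and D.~Remenik, \emph{Continuum statistics of the Airy$_2$ process}, Comm. Math. Phys. \textbf{317} (2013), 347--362.

\bibitem{DV21}
D.~Dauvergne and B.~Vir\'ag, \emph{The scaling limit of the longest increasing subsequence}, arXiv:2104.08210.

\bibitem{FO18}
P.L. Ferrari and A.~Occelli, \emph{Universality of the GOE Tracy-Widom distribution for TASEP with arbitrary particle density}, Electron. J. Probab. \textbf{23} (2018), no.~51.

\bibitem{FS05}
P.L. Ferrari and H.~Spohn, \emph{A determinantal formula for the GOE Tracy-Widom distribution}, J. Phys. A \textbf{38} (2005), L557--L561.

\bibitem{GH23}
S.~Ganguly and M.~Hegde, \emph{Optimal tail exponents in general last passage percolation via bootstrapping \& geodesic geometry}, Probab. Theory Relat. Fields \textbf{186} (2023); arXiv:2007.03594.

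\bibitem{Jo00}
K.~Johansson, \emph{Shape fluctuations and random matrices}, Comm. Math. Phys. \textbf{209} (2000), 437--476.

\bibitem{Jo03}
K.~Johansson, \emph{Discrete polynuclear growth and determinantal processes}, Comm. Math. Phys. \textbf{242} (2003), 277--329.

\bibitem{Led18}
M.~Ledoux, \emph{A law of the iterated logarithm for directed last passage percolation}, J. Theoret. Probab. \textbf{31} (2018); arXiv:1610.01828.

\bibitem{LR10}
M.~Ledoux and B.~Rider, \emph{Small deviations for beta ensembles}, Electron. J. Probab. \textbf{15} (2010), 1319--1343.

\bibitem{MQR21}
K.~Matetski, J.~Quastel, and D.~Remenik, \emph{The KPZ fixed point}, Acta Math. \textbf{227} (2021), 115--203.

\bibitem{PS02}
M.~Pr\"ahofer and H.~Spohn, \emph{Scale invariance of the PNG droplet and the Airy process}, J. Stat. Phys. \textbf{108} (2002), 1071--1106.

\bibitem{Sas05}
T.~Sasamoto, \emph{Spatial correlations of the 1D KPZ surface on a flat substrate}, J. Phys. A \textbf{38} (2005), L549--L556.

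\end{thebibliography}

\end{document}
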